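# The boson peak and the lowest thermal conductivity of glasses and disordered crystals

Claude

*Autonomous unpublished manuscript*

In disordered solids, the plateau of the thermal conductivity $\kappa$ and the boson peak of the reduced heat capacity $C/T^3$ occur at similar temperatures. This coincidence has been supported by measurements and by particular models, and its necessity has been disputed. Here it is turned into an inequality that holds for any scattering law, provided that sound is described by a causal complex wave number. The heat capacity then sets a lower limit on $\kappa$. In the plateau region this limit is obtained with its exact asymptotic constant. For a peak of given height and position, it is determined at all temperatures up to constant factors. The limiting curve is itself glass-like: a $T^2$ law is followed by a logarithmically flat plateau that contains the peak temperature, a linear rise when the peak is weak, and saturation.

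## 1. Introduction

This paper concerns the relation between two of the thermal anomalies established by Zeller and Pohl.<sup>1</sup> Their status after five decades was reviewed by Krivchikov and Jeżowski.<sup>2</sup> These authors showed that very different materials have their plateau near the temperature $T_{max}$ of the maximum of $C/T^3$. They proposed four defining features of glass-like conductivity: a quadratic law $\kappa=\beta T^2$, a plateau $\kappa_{pl}$ around $T_{max}$, a renewed rise, and saturation. Their quantitative link is

$$\kappa_{pl}/(\beta W^2)\approx 1/3, \tag{1}$$

where $W$ is the characteristic energy of the soft-potential model.

The correlation is empirical, and Eq. (1) belongs to one model. We therefore ask how low $\kappa(T)$ can be when the heat capacity is given and the scattering mechanism is arbitrary. The question is answered under three assumptions, stated in Section 3.1. The results are exact consequences of these assumptions. They are not claimed for an arbitrary atomic Hamiltonian.

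## 2. Earlier studies of the plateau and the boson peak

### 2.1. *Studies in the years 1971–1990*

The $T^2$ law was explained by ***tunneling systems***.<sup>3,4</sup> Joint descriptions of the plateau and the peak then used ***local excitations with Rayleigh scattering***<sup>5</sup> or ***interacting elastic dipoles***.<sup>6</sup>

### 2.2. *Studies in the years 1991–2010*

The ***soft-potential model***<sup>7</sup> gave the interpolation formula behind Eq. (1). Other common origins for the two anomalies were found in ***domain-wall excitations***<sup>8</sup> and ***fluctuating elasticity***.<sup>9</sup> Relations between sound damping and excess modes were derived for specific couplings.<sup>10,11</sup> Allen et al.,<sup>12</sup> on the other hand, argued from amorphous silicon that a plateau needs no excess modes. The ***minimum thermal conductivity***<sup>13</sup> of this period is a random-walk estimate that does not involve the peak.

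### 2.3. *Studies in the years 2011–2026*

***Unified transport formulas***<sup>14,15</sup> allow $\kappa$ to be computed for a given atomic structure. Lund and Scheihing-Hitschfeld<sup>16</sup> obtained $\kappa$ above the plateau from the measured peak by attributing the peak to ***elastic strings***. Lerner and Bouchbinder<sup>17</sup> separated the excess spectrum of computer glasses into a part due to ***sound dispersion*** and an additional non-phononic part.

Several ingredients used below are known. These are the Kramers–Kronig relation for the acoustic wave number,<sup>18</sup> its role in connecting softening, damping and the boson peak,<sup>19</sup> the counting of dispersive phonons,<sup>17</sup> and the use of sum rules to limit passive systems.<sup>20</sup> To our knowledge, no earlier work bounds $\kappa$ by the heat capacity for all damping laws, or shows such a bound to be optimal.

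## 3. Theoretical descriptions

We set $\hbar=k_B=1$. The heat capacity of one oscillator is $c(\omega/T)$, with $c(x)=(x/2)^2/\sinh^2(x/2)$. For the three sound velocities $v_\alpha$ we define

$$S_k=\sum_\alpha v_\alpha^{-k},\qquad p_\alpha=\frac{v_\alpha^{-3}}{S_3},\qquad s=\frac{3S_3}{S_2^2},\qquad \gamma=\frac{v_{max}S_3}{S_2}\ge1 .$$

For equal velocities, $s=v$ and $\gamma=1$. The signs $\lesssim$ and $\asymp$ hide positive constants that depend only on velocity ratios. We write $x_+=\max(x,0)$.

### 3.1. *Causal sound-wave description*

Each branch has a temperature-independent complex wave number $q_\alpha=\omega n_\alpha(\omega)/v_\alpha$. We put $\theta_\alpha=\mathrm{Im}\,n_\alpha$.

**(A1) Causality and passivity.** The function $n_\alpha$ is analytic for $\mathrm{Im}\,\omega>0$, and is bounded and continuous up to the real axis. In this half-plane, $n_\alpha(-\omega^*)=n_\alpha(\omega)^*$ and $\mathrm{Im}\,q_\alpha\ge0$. As $\omega\to0$, $n_\alpha=1+a_\alpha\omega^2+o(\omega^2)$.

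**(A2) Heat transport.** The conductivity is at least the kinetic one, $(6\pi^2)^{-1}\sum_\alpha\int c\,(\mathrm{Re}\,q_\alpha)^2\,l_\alpha\,d\omega$, with $l_\alpha^{-1}=2\omega(\theta_\alpha+\varepsilon_\alpha)/v_\alpha$. In terms of $\lambda=\omega^2$,

$$\kappa\ge\frac1{24\pi^2}\sum_\alpha\frac{J_\alpha}{v_\alpha},\qquad J_\alpha=\int_0^\infty c(\omega/T)\,\frac{(\mathrm{Re}\,n_\alpha)^2}{\theta_\alpha+\varepsilon_\alpha}\,d\lambda . \tag{2}$$

Here $2\varepsilon_\alpha(\omega,T)$ is the background internal friction, about which we assume only $0<\varepsilon_\alpha\le\varepsilon\le1$. For tunneling strength $\bar C$, the resonant and relaxational frictions<sup>4</sup> are at most $\pi\bar C$ and $\pi\bar C/2$, so one may take $\varepsilon=3\pi\bar C/4$.

**(A3) Mode counting.** The number $N(\omega)$ of vibrations per unit volume below $\omega$ is at least the acoustic count:

$$N(\omega)\ge\sum_\alpha\frac{\mathrm{Re}\,q_\alpha^3}{6\pi^2}. \tag{3}$$

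Additional modes and additional channels of heat transport are thus allowed. Section 3.6 relates these assumptions to microscopic models.

Let $C=\int c\,dN$ be the vibrational heat capacity, without the tunneling term, and let $C_D=(2\pi^2/15)S_3T^3$ be its Debye value. The peak is described by

$$R(T)=\frac{C}{C_D}-1,\qquad b=\liminf_{T\to0}\frac{R}{T^2},\qquad Y=\int_0^\infty R_+\,\frac{dT}{T^2}.$$

Thus $b$ is the relative $T^5$ coefficient of the heat capacity, and $Y$ is the area of the peak plotted against $1/T$.

### 3.2. *Lower limits to the thermal conductivity*

All three theorems assume (A1)–(A3).

**Theorem 1 (height of the plateau).** *Let $a=7b/(100\pi^2)$. For any $0<\lambda_1<\lambda_2\le24T^2$,*

$$\kappa(T)\ge\frac1{8\pi^2s}\,\frac{\left[\ln(\lambda_2/\lambda_1)-\gamma a\left(\lambda_2/7+7\lambda_1/5\right)\right]_+^2}{\pi a+2\varepsilon/\lambda_1}. \tag{4}$$

*Let $\kappa_{min}(T)$ be the infimum of $\kappa(T)$ at given $v_\alpha$, $b$ and $\varepsilon$. As $\Lambda=\ln[\min(1,bT^2)/\varepsilon]\to\infty$,*

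$$\kappa_{min}(T)=(1+o(1))\,\frac{25}{14\pi}\,\frac{\Lambda^2}{s\,b}. \tag{5}$$

**Theorem 2 (area of the peak).** *For any $0<\Omega\le\min\{\sqrt{24}\,T,\ 1/(5\gamma Y)\}$,*

$$\kappa(T)\ge\frac{\Omega^2}{256\pi^2s\,(\varepsilon+2\Omega Y)}. \tag{6}$$

For the whole curve, we describe the peak by a height $h$ and a temperature $T_b$ such that

$$R(T)\le h\,\min(1,T^2/T_b^2)\quad\text{for all }T. \tag{7}$$

For a measured peak one can take $h=\max R$ and $T_b^2=h/\sup(R/T^2)$. Then $T_b\le T_{max}$.

**Theorem 3 (the whole curve).** *Let $\varepsilon\le h\le1$, $T_1=T_b\sqrt{\varepsilon/h}$ and $T_*=\min(T,T_b/h)$. Among the solids obeying (7), at every temperature,*

$$\inf\kappa(T)\asymp K(T)\equiv\frac{T_b^2}{s\,h}\left[\ln^2\!\Big(1+\frac{T_*}{T_1}\Big)+\frac{T_*^2}{T_b(T_b+T_*)}\right]. \tag{8}$$

*This order of magnitude is reached by solids whose peak has height $\asymp h$ and position $T_{max}\asymp T_b$. For $h>1$, Eq. (8) holds with $(h,T_b)$ replaced by $(1,T_b/\sqrt h)$.*

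The tunneling model gives $\beta=S_1/(6\pi\bar C)$. For a plateau value taken at $bT^2\gtrsim1$, Eq. (5) therefore yields, as $\bar C\to0$,

$$\frac{b\,\kappa_{pl}}{\beta}\ge(1+o(1))\,\frac{25}{7}\,\frac{S_2^2}{S_1S_3}\,\bar C\ln^2\frac1{\bar C}. \tag{9}$$

This is the counterpart of Eq. (1) for an arbitrary scattering law. It contains only measurable quantities.

### 3.3. *Two sum rules*

Cauchy's theorem for $(n_\alpha-1)/[\omega(\omega^2+\xi^2)]$ in the upper half-plane gives

$$d_\alpha(\xi)\equiv1-n_\alpha(i\xi)=\frac1\pi\int_0^\infty\frac{\xi^2\,\theta_\alpha\,d\lambda}{\lambda(\lambda+\xi^2)}. \tag{10}$$

Hence $d_\alpha$ is nonnegative and nondecreasing, and $d_\alpha/\xi^2$ is nonincreasing. Passivity gives $n_\alpha(i\xi)\ge0$, so $d_\alpha\le1$.

Put $F(\omega)=\sum_\alpha p_\alpha(\mathrm{Re}\,n_\alpha^3-1)$. By (A1), $|F|\le\mathrm{const}\cdot\min(1,\omega^2)$, which justifies the exchanges of limits and integrals below. Integrating $C=\int c\,dN$ by parts and using (3), we obtain

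$$R(T)\ge R_0(T)\equiv\frac5{4\pi^4}\int_0^\infty F(Tx)\,x^3|c'(x)|\,dx. \tag{11}$$

*First sum rule.* Let $\bar a=\sum p_\alpha a_\alpha$. Then $F=3\bar a\omega^2+o(\omega^2)$, while $\int x^5|c'|\,dx=80\pi^6/21$. The limits $\xi\to0$ in (10) and $T\to0$ in (11) give

$$a_\alpha=\frac1\pi\int_0^\infty\frac{\theta_\alpha\,d\lambda}{\lambda^2},\qquad \bar a\le\frac{7b}{100\pi^2}=a. \tag{12}$$

*Second sum rule.* We show that, for all $\Omega>0$,

$$\bar d(\Omega)\equiv\sum_\alpha p_\alpha d_\alpha(\Omega)\le\tfrac25\,\Omega Y. \tag{13}$$

The function $F$ changes sign, and the heat capacity bounds only its thermal averages. We therefore need identities with positive kernels.

Cauchy's theorem for $(n_\alpha^3-1)/[\omega^2(\omega^2+\xi^2)]$ gives

$$D(\xi)\equiv\sum_\alpha p_\alpha\left[1-n_\alpha(i\xi)^3\right]=\frac{2\xi^3}{\pi}\int_0^\infty\frac{F\,d\omega}{\omega^2(\omega^2+\xi^2)}.$$

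Since $0\le n_\alpha(i\xi)\le1$, we have $D\ge\bar d\ge0$. Multiplying by $(1-\cos\xi\tau)/\xi^3$ and integrating over $\xi$ yields

$$E(\tau)\equiv\int_0^\infty F\,\frac{1-e^{-\omega\tau}}{\omega^3}\,d\omega=\int_0^\infty D\,\frac{1-\cos\xi\tau}{\xi^3}\,d\xi\ \ge0. \tag{14}$$

Next consider the function

$$\Phi(T)=\int_0^\infty\frac{\omega^3F\,d\omega}{e^{\omega/T}-1}=\frac{4\pi^4}5\int_0^T(T-T')\,T'^2R_0(T')\,dT'. \tag{15}$$

The second form follows from $T\Phi''=(4\pi^4/5)T^3R_0$ and $\Phi(0)=\Phi'(0)=0$. Expand the Bose factor in exponentials and use

$$\int_0^\infty e^{-\omega u}\left[u^5-(u-\tau)_+^5\right]du=120\,(1-e^{-\omega\tau})/\omega^6 .$$

The result is

$$120\sum_{j\ge1}j^{-6}E(j\tau)=\int_0^\infty\Phi(1/u)\left[u^5-(u-\tau)_+^5\right]du .$$

Every term on the left is nonnegative by (14), and the bracket lies between $0$ and $5\tau u^4$. By (11) and (15), $\int\Phi_+T^{-6}\,dT\le\pi^4Y/25$. Therefore

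$$E(\tau)\le\pi^4\tau Y/600 .$$

For $\xi\le\Omega$ we have $D(\xi)\ge\bar d(\Omega)\,\xi^2/\Omega^2$. Using $1-\cos2x\ge2x^2-2x^4/3$ in (14), we get

$$E(2/\Omega)\ge\frac{\bar d(\Omega)}{\Omega^2}\int_0^1\frac{1-\cos2x}{x}\,dx\ge\frac{5\,\bar d(\Omega)}{6\,\Omega^2}.$$

Thus $\bar d(\Omega)\le(\pi^4/250)\,\Omega Y$, which proves (13).

### 3.4. *Derivation of the lower limits*

We treat one branch and omit its index. Introduce the trial function

$$g(\lambda)=(1-\lambda/\lambda_2)_+-(1-\lambda/\lambda_1)_+\quad(\lambda\ge0),$$

with $g=0$ for $\lambda<0$. It satisfies $\int g\,d\lambda/\lambda=L\equiv\ln(\lambda_2/\lambda_1)$. Since $\sqrt{c(x)}\ge1-x^2/24$ and $\lambda_2\le24T^2$, it also satisfies

$$0\le g\le\min(1,\lambda/\lambda_1)\sqrt{c}.$$

For real $X,U$ and $Z>0$ one has $cX^2/Z\ge2UX-U^2Z/c$. Apply this in (2) with $X=\mathrm{Re}\,n$, $Z=\theta+\varepsilon$ and $U=Ag/\lambda$, where $A\ge0$.

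The function $\psi=(n-1)/\lambda$ is analytic for $\mathrm{Im}\,\lambda>0$, real for $\lambda<0$, and bounded by $\mathrm{const}/(1+|\lambda|)$. Its real part is therefore the Hilbert transform of $\theta/\lambda$. The antisymmetry of this transform gives

$$\int g\,\mathrm{Re}\,\psi\,d\lambda=-\frac1\pi\int_0^\infty\frac{\theta H}{\lambda}\,d\lambda,\qquad H(\lambda)=\mathrm{P}\!\!\int\frac{g(z)\,dz}{z-\lambda}.$$

Consequently,

$$J\ge2A\left[L-\frac1\pi\int_0^\infty\frac{\theta H}{\lambda}\,d\lambda\right]-A^2\left[\frac{2\varepsilon}{\lambda_1}+\int_0^{\lambda_2}\frac{\theta\,d\lambda}{\max(\lambda,\lambda_1)^2}\right]. \tag{16}$$

No weak-damping approximation has been made. Only the part $\lambda<\lambda_2$ of (2) has been used.

*Proof of (4).* Direct integration gives $H=\chi(\lambda/\lambda_2)-\chi(\lambda/\lambda_1)$, where

$$\chi(r)=\mathrm P\!\!\int_0^1\frac{1-y}{y-r}\,dy=(1-r)\ln\left|\frac{1-r}{r}\right|-1 .$$

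This function obeys $-7/5<r\chi<1/7$, as is seen in three ranges:

- For $r\le1/2$, $\ -r\le r\chi\le r\ln(1/r)-r\le e^{-2}$.
- For $1/2<r\le1$, $\ -1-e^{-1}\le r\chi<0$.
- For $r>1$, the integral form gives $-1\le r\chi<0$.

Hence $\lambda H\le\Delta\equiv\lambda_2/7+7\lambda_1/5$. With (12), Eq. (16) becomes

$$J_\alpha\ge2A_\alpha(L-a_\alpha\Delta)-A_\alpha^2\,(\pi a_\alpha+2\varepsilon/\lambda_1).$$

Choose $A_\alpha=A/v_\alpha$ and note that $\sum a_\alpha v_\alpha^{-2}\le\gamma S_2\bar a$. Then

$$\sum_\alpha J_\alpha/v_\alpha\ge2AS_2\,(L-\gamma\bar a\Delta)-A^2S_3\,(\pi\bar a+2\varepsilon/\lambda_1).$$

Maximizing over $A\ge0$ and using $\bar a\le a$ gives (4).

*Lower bound in (5).* Take $\lambda_2=\min(24T^2,1/a)$ and $\lambda_1=\varepsilon\Lambda/a$. The bracket in (4) is then $\Lambda-\ln\Lambda+O(1)$, and the denominator is $\pi a\,[1+O(1/\Lambda)]$. Finally, $1/(8\pi^3a)=25/(14\pi b)$.

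*Proof of Theorem 2.* Take $\lambda_2=2\lambda_1=\Omega^2$, so that $g'\le1/\lambda_2$. From

$$H(\lambda)=\int_0^\infty[g(\lambda+y)-g(\lambda-y)]\,\frac{dy}{y}$$

we find $H\le2$ for $\lambda>0$, and $H\le0$ for $\lambda\ge\lambda_2$. Equation (10) gives $\int_0^{\lambda_2}\theta\,d\lambda/\lambda\le2\pi d(\Omega)$. Thus (16) implies

$$J\ge2A\,(\ln2-4d)-4A^2(\varepsilon+\pi d)/\Omega^2 .$$

Summing over branches as before, we obtain

$$\kappa\ge\frac{\Omega^2\,(\ln2-4\gamma\bar d)_+^2}{32\pi^2s\,(\varepsilon+\pi\bar d)}.$$

By (13), $\pi\bar d\le2\Omega Y$ and $4\gamma\bar d\le0.32$. Since $(\ln2-0.32)^2>1/8$, Eq. (6) follows.

*Lower bound in (8).* Condition (7) gives $a\le h/T_b^2$ and $Y\le2h/T_b$. Put $T'=\min(T,T_b/\sqrt h)$. In (4), replace $a$ by $h/T_b^2$ and choose

$$\lambda_2=T'^2/(3\gamma),\qquad\lambda_1=\min(T',T_1)^2/(6\gamma).$$

The subtracted term is at most $1/3$, which is less than $\ln2$. The denominator is $\lesssim(h/T_b^2)\max(1,T_1^2/T'^2)$. Therefore

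$$\kappa\gtrsim\frac{T_b^2}{sh}\ln^2(1+T'/T_1). \tag{17}$$

If $T'\ne T_*$, then $T'/T_1=\varepsilon^{-1/2}$ and $T_*/T_1\le\varepsilon^{-1}$. Replacing $T'$ by $T_*$ thus at most doubles the logarithm, and we have the first term of (8). Equation (6) with $\Omega=T_*/(10\gamma)$ gives the second term, because $\varepsilon\le h$.

For $h>1$, Eq. (17) still holds. It is sufficient there, since after the stated replacement the first term of (8) dominates.

### 3.5. *Solids that reach the limits*

Let the measure $\mu$ consist of a point mass $a_0$ at $\nu_0$ and the density $a_1/(\ell\nu)$ on $[\nu_1,\nu_2]$. Here

$$\ell=\ln(\nu_2/\nu_1),\qquad2\nu_1\le\nu_2\le\nu_0,\qquad\delta\equiv(a_0+a_1)\nu_0^2\le1/2 .$$

Define $n=1/m$ by

$$m(\omega)=1+\int\nu^2f(-i\omega/\nu)\,d\mu(\nu),\qquad f(y)=y-\frac{y}{1+y+y^2}.$$

On the real axis, with $w=\omega/\nu$,

$$m=1-\omega^2\int\frac{1+iw^3}{1-w^2+w^4}\,d\mu. \tag{18}$$

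*Admissibility.* The function $f(y)/y$ is bounded and analytic for $\mathrm{Re}\,y\ge0$. Its real part on the boundary is $w^4/(1-w^2+w^4)\ge0$, so its real part is nonnegative throughout. It follows that $\mathrm{Re}[m/(-i\omega)]>0$ for $\mathrm{Im}\,\omega>0$. Hence $m\ne0$ and $\mathrm{Im}\,q>0$ there.

The inequality $1-w^2+w^4\ge\max(3/4,\,w^2,\,3w^4/4)$ gives, for real $\omega$,

$$0\le1-\mathrm{Re}\,m\le\delta\,\min\left(1,\ \frac{4\omega^2}{3\nu_0^2},\ \frac{4\nu_0^2}{3\omega^2}\right). \tag{19}$$

So $|n|\le2$ on the real axis, and $n\to0$ at infinity. Thus (A1) holds, with quadratic coefficient $a_0+a_1$.

We take equality in (2), with $\varepsilon_\alpha=\varepsilon$. For $N$ we take the running maximum of the right side of (3). This function is nondecreasing and equals the acoustic count near $\omega=0$. Hence $b=100\pi^2\bar a/7$.

*Conductivity.* Write $m''=-\mathrm{Im}\,m$. Since $(\mathrm{Re}\,n)^2/\theta=(\mathrm{Re}\,m)^2/(|m|^2m'')$,

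$$\frac{(\mathrm{Re}\,n)^2}{\theta+\varepsilon}\le\min\left(\frac4\varepsilon,\ \frac1{m''},\ \frac1{m''^3}\right).$$

Equation (18) gives $m''\ge\omega\int_{\nu\le\omega}\nu\,d\mu$. In particular, $m''\ge a_1\omega\min(\omega,\nu_2)/(2\ell)$ for $\omega\ge2\nu_1$, and $m''\ge a_0\nu_0\omega$ for $\omega\ge\nu_0$. Using $\int_0^\infty c\,dx=\pi^2/3$, we bound the contributions to $J/2$ as follows.

| | Frequency range | Contribution to $J/2$, at most |
|---|---|---|
| (a) | $\omega\le M\nu_1$ | $2M^2\nu_1^2/\varepsilon$ |
| (b) | $[\omega',\omega'']\subset[2\nu_1,\nu_2]$ | $(2\ell/a_1)\ln(\omega''/\omega')$ |
| (c) | $\omega\ge\nu_2$ | $2\pi^2\ell T/(3a_1\nu_2)$ |
| (d) | $\omega\ge\nu_0$ | $\min\{\pi^2T/(3a_0\nu_0),\ 2/(a_0\nu_0)^2\}$ |

*Upper bound in (5).* Put $a_\alpha=a\,v_\alpha S_3/S_2$, so that $\bar a=a$. Fix $0<\eta<1$ and $M\ge2$. For branch $\alpha$ choose

$$a_0=\eta a_\alpha,\quad a_1=(1-\eta)a_\alpha,\quad\nu_0^2=\frac1{2a_\alpha},\quad\nu_1^2=\frac{\varepsilon}{a_\alpha},\quad\nu_2=\min(T,\nu_0).$$

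Then $\ell=\Lambda/2+O(1)$. For $M\nu_1\le\omega\le\nu_2/M$, Eq. (18) gives

$$m''\ge\frac{a_1\omega^2}{\ell}\,I_M,\qquad I_M=\int_{1/M}^M\frac{w^2\,dw}{1-w^2+w^4},$$

and $I_M\to\pi/2$ as $M\to\infty$. This range contributes at most $\ell^2/(a_1I_M)$ to $J/2$. The remaining ranges contribute $O(\ell/a_\alpha)$, by (a), (b), and either (c) if $\nu_2=T$ or (d) if $\nu_2=\nu_0$.

Let $\Lambda\to\infty$, and then $M\to\infty$ and $\eta\to0$. This gives $J_\alpha\le(1+o(1))\Lambda^2/(\pi a_\alpha)$. Since $\sum1/(v_\alpha a_\alpha)=3/(sa)$, Theorem 1 is proved.

*Upper bound in (8).* Give all branches the same $n$, with

$$\nu_0=T_b,\qquad\nu_1=T_1/2,\qquad a_0=a_1=\frac{\delta}{2T_b^2},\qquad\delta=\delta_0h,$$

where $\delta_0$ is a small absolute constant. Take $\nu_2=T$ if $T_1\le T\le T_b$, and $\nu_2=T_b$ otherwise.

- For $T\le T_1$, the bound $4/\varepsilon$ gives $J\lesssim T^2/\varepsilon$.
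- For $T_1\le T\le T_b$, estimates (a)–(c) with $M=2$ give $J\lesssim(T_b^2/h)\ln^2(2T/T_1)$.
- For $T\ge T_b$, estimates (a), (b) and (d) give $J\lesssim(T_b^2/h)[\ln^2(2T_b/T_1)+T_*/T_b]$.

In each case $\kappa\lesssim K(T)$.

It remains to check the heat capacity. Since $\mathrm{Re}\,m\ge1/2$, we have $F\le(\mathrm{Re}\,m)^{-3}-1\le14(1-\mathrm{Re}\,m)$. By (19),

$$F\le\varphi\equiv19\,\delta\min(\omega^2/T_b^2,\ T_b^2/\omega^2).$$

The function $\omega^3(1+\varphi)$ increases, so the running maximum $N$ obeys the same bound. Thermal averaging then gives

$$R(T)\lesssim\delta\min(T^2/T_b^2,\ T_b^2/T^2). \tag{20}$$

This implies (7) when $\delta_0$ is small.

In the other direction, $m^{-3}=1+3(1-m)+O(|1-m|^2)$ for $|m|\ge1/2$, and $|1-m|\lesssim\delta(1+\omega/T_b)$. The point mass alone gives $1-\mathrm{Re}\,m\ge(\delta/2)\,w^2/(1-w^2+w^4)$, with $w=\omega/T_b$. By (11), $R(T_b)\ge\mathrm{const}\cdot\delta-O(\delta^2)\gtrsim\delta$ for small $\delta_0$. Together with (20), this shows that the peak has height $\asymp h$ and position $T_{max}\asymp T_b$.

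For $h>1$, the solids built for $(1,T_b/\sqrt h)$ also obey (7). Theorem 3 is proved.

The solid with $\nu_2=T_b$ is one fixed material. It has $\kappa\asymp K$ for $T\le T_1$ and for $T\ge T_b$. Its conductivity increases with $T$, so in between $K(T)\lesssim\kappa(T)\lesssim K(T_b)$, and $\kappa$ varies there only by logarithmic factors.

### 3.6. *Relation to microscopic models*

This section indicates the scope of the assumptions. It is not used in the proofs.

*Local effective media.* For resonant modes or fluctuating moduli one writes $q^2=\omega^2\rho(\omega)\mathcal J(\omega)$, with a passive density $\rho$ and compliance $\mathcal J$. Both $-i\omega\rho$ and $-i\omega\mathcal J$ have positive real part in the upper half-plane, and so does their geometric mean $-iq$. The analyticity and passivity in (A1) are therefore automatic. Rayleigh damping, $\theta\propto\omega^3$, is compatible with the required expansion at $\omega=0$.

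For a scalar propagator $G=(k^2-q^2)^{-1}$ with constant stiffness, the Kubo formula without vertex corrections contains

$$\int_0^\infty k^4(\mathrm{Im}\,G)^2\,dk=\frac{\pi(\mathrm{Re}\,q)^2}{8\,\mathrm{Im}\,q}.$$

It thus has the form (2) at any damping strength.

For such a field coupled to local oscillators, with a Debye cutoff $k_D$, the mode count is at least

$$-\frac1{2\pi^3}\int_0^{k_D}k^2\arg(k^2-q^2)\,dk=\frac{\mathrm{Re}\,q^3}{6\pi^2}+\frac{k_D^3}{2\pi^3}\,\mathrm{Im}\Big[\sigma-\sum_{j\ge2}\frac{\sigma^j}{j(2j-3)}\Big],$$

where $\sigma=q^2/k_D^2$ and $\mathrm{Im}\,\sigma\ge0$. Since $|\mathrm{Im}\,\sigma^j|\le j|\sigma|^{j-1}\mathrm{Im}\,\sigma$, the last term is nonnegative for $|q|\le0.8k_D$. This gives (3) in that range. Theorem 1 needs (3) only as $\omega\to0$.

*Weak correlated disorder.* Let scalar waves meet relative density fluctuations with covariance $\Gamma(r)$. To second order, with $k=\omega/v$,

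$$n=1+\frac k2\int_0^\infty\Gamma\,e^{ikr}\sin kr\,dr,\qquad N=\frac{k^3}{6\pi^2}+\frac{k^4}{8\pi^2}\int_0^\infty\Gamma\sin2kr\,dr .$$

To this order (3) is an equality. A range with $\Gamma\propto r^{-2}$ produces $\theta\propto\omega^2$, which is the optimal damping law of Section 3.5. Anisotropic scattering can shorten the transport mean free path by at most a factor of two, and would weaken the bounds by at most that factor.

## 4. Recapitulation

Within (A1)–(A3), the features listed by Krivchikov and Jeżowski<sup>2</sup> appear as the lowest conductivity compatible with a boson peak. For $\varepsilon\ll h\le1$, Eq. (8) has the following regimes:

(i) $K\approx T^2/(s\varepsilon)$ for $T\ll T_1$.

(ii) A plateau $K\asymp(T_b^2/sh)\ln^2(T/T_1)$ extends from $T_1$ to beyond $T_b\asymp T_{max}$. Its logarithmic slope at $T_b$ vanishes as $\varepsilon/h\to0$.

(iii) For a weak peak, $h\ln^2(h/\varepsilon)\ll1$, a linear rise $K\approx T_bT/(sh)$ follows.

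(iv) $K$ is constant for $T\ge T_b/h$.

Several consequences can be distinguished.

- **Necessity of the excess.** Equation (4) with $\lambda_2=2\lambda_1=T^2$ gives $\kappa\gtrsim T^2/(s\varepsilon)$ whenever $bT^2\le\varepsilon$ and $\gamma\varepsilon\le1$. The conductivity cannot fall far below its background-limited value until the relative $T^5$ term exceeds the background friction.

- **Size of the excess.** Take round values typical of silica: $\varepsilon=7\times10^{-4}$, $s=4$ km/s and $\gamma=1.5$. In SI units, (4) is multiplied by $k_B^3/\hbar^2$. At $T=10$ K, with $\lambda_1=50\ \mathrm{K}^2$ and $\lambda_2=2400\ \mathrm{K}^2$, any $b\le0.003\ \mathrm{K}^{-2}$ gives $\kappa>0.11\ \mathrm{W\,m^{-1}K^{-1}}$. A plateau of $0.1\ \mathrm{W\,m^{-1}K^{-1}}$ thus requires a $T^5$ term that extrapolates to more than 30% of the Debye term at 10 K.

- **The objection of Allen et al.**<sup>12</sup> An excess over the Debye level is necessary for a plateau. Modes additional to the sound waves are not, since the solids of Section 3.5 contain only those required by (3).

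- **Absence of a converse.** Oscillators that are not coupled to sound create a peak without changing $\kappa$. A peak therefore does not force a plateau.

- **Effect of the tunneling strength.** The coefficient $\beta$ is inversely proportional to $\bar C$, whereas the lowest plateau depends on $\bar C$ only logarithmically.

The optimality established here refers to the class (A1)–(A3). Strong spatial dispersion, mode conversion, or localization at the frequencies entering (16) may take a solid outside this class. Whether comparable inequalities hold for every stable atomic network remains open.
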